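\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\bs}{\blacksquare}
\newcommand{\qH}{{}^{q}\!H}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Nbb}{\mathbb{N}}
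\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\TT}{\langle T\rangle}

\begin{document}

\title[An abelian category of quasi-coherent sheaves]{An abelian category of quasi-coherent sheaves on rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solid quasi-coherent complexes of Clausen and Scholze are glued at the derived level, because localization of solid modules is not exact. We show that, on every locally finite-dimensional analytic adic space, they nevertheless form the derived category of a Grothendieck abelian category which is local on the space. A morphism of rigid analytic varieties is flat if and only if pullback is exact on these abelian categories, and faithfully flat descent holds in its classical form. We also prove an analogue for affinoid algebras of the very flat theorem of Positselski and Sl\'avik.
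\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Quasi-coherent sheaves on a scheme form an abelian category. This category is local on the scheme, it has direct images, pullback along a flat morphism is exact, and faithfully flat descent is a statement about its objects.

In rigid geometry such a category has been missing. The quasi-coherent sheaves of Conrad \cite{Con06} are locally filtered colimits of coherent sheaves. They carry no topology, and do not accommodate direct images such as $\Ocal_X\TT$. Sheaves of Fr\'echet or Banach modules, as in \cite{RR74, BBK17, Dine26}, do accommodate them, but they do not form an abelian category.

Clausen and Scholze \cite{CM, AG} attached to a complete affinoid pair $(A,A^+)$ an abelian category of solid modules, with derived $\infty$-category $\Dcal((A,A^+)_{\bs})$. Restriction to a rational subset is not exact, so the abelian categories do not glue. The derived categories do glue, and in rigid geometry they even satisfy flat descent.

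\begin{theorem}[{\cite[Theorem 4.1]{And21}, \cite[Theorem 4.18]{Mik22}, \cite[Theorem 1.6]{Mik23}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item On an analytic adic space there is a sheaf of $\infty$-categories $U\mapsto\Dcal(U)$ whose value on an affinoid $U$ is $\Dcal((\Ocal(U),\Ocal^+(U))_{\bs})$.
\item Over a complete non-archimedean field, $\Dcal$ satisfies descent along faithfully flat maps of affinoid algebras.
\end{enumerate}
\end{theorem}

It is a common view that analytic quasi-coherent sheaves can only be treated in a derived way; see \cite[\S 1.1]{Dine26}, and \cite[\S 1.2]{Mann22} for a discussion of the obstacle. Our first theorem says that there is an abelian category behind $\Dcal(X)$ after all. We define
$$\Dcal^{\geq 0}(X)=\{M\in\Dcal(X)\mid R\Gamma(U,M)\in\Dcal^{\geq0}(\Zbb_{\bs})\text{ for every open }U\subset X\}.$$
For ordinary quasi-coherent complexes on a scheme, the analogous formula describes the usual t-structure.

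\begin{theorem}\label{thm:A}
Let $X$ be an analytic adic space.
\begin{enumerate}
\item The subcategory $\Dcal^{\geq0}(X)$ is the coconnective part of a t-structure on $\Dcal(X)$. Its heart $\QCoh(X)$ is a symmetric monoidal Grothendieck abelian category with enough flat objects.
\item For an open immersion $j$, the functor $j^*$ and its left adjoint $j_!$ are t-exact. The categories $\QCoh(U)$ form a stack on $X$.
\item If $X$ is locally of finite Krull dimension, then there is an equivalence of unbounded derived $\infty$-categories
$$\Dcal(\QCoh(X))\xrightarrow{\ \sim\ }\Dcal(X).$$
On such spaces $\otimes$, $R\intHom$, $f^*$ and $f_*$ are the derived functors of the corresponding operations on $\QCoh$.
\end{enumerate}
\end{theorem}

There is no noetherian hypothesis, so the theorem applies to perfectoid spaces as well. The second theorem says that $\QCoh$ has the expected relation to flatness.

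\begin{theorem}\label{thm:B}
Let $f\colon Y\to X$ be a morphism of rigid analytic varieties over a complete non-archimedean field $K$.
\begin{enumerate}
\item Coherent sheaves, and more generally Conrad's quasi-coherent sheaves, embed fully faithfully and exactly into $\QCoh(X)$.
\item The morphism $f$ is flat if and only if the pullback functor $\QCoh(X)\to\QCoh(Y)$ is exact.
\item If $f$ is quasi-compact and faithfully flat, then $\QCoh(X)$ is equivalent to the category of pairs $(M,\tau)$, where $M\in\QCoh(Y)$ and $\tau\colon p_1^*M\cong p_2^*M$ is an isomorphism on $Y\times_XY$ satisfying the cocycle condition.
\item For arbitrary $f$, the functors $R^if_*\colon\QCoh(Y)\to\QCoh(X)$ commute with flat base change.
\end{enumerate}
\end{theorem}

The category $\QCoh(X)$ differs from its algebraic model in two ways. First, an object of $\QCoh(X)$ can have a second cohomology sheaf, in degree $1$, whose stalks vanish at all points of rank one (Proposition \ref{prop:stalk}). Second, affinoids have higher cohomology, as they do for Conrad's sheaves by an example of Gabber \cite[\S 2.1]{Con06}. The latter cannot be avoided (Example \ref{ex:disc}). We also stress that $K$ is fixed in Theorem \ref{thm:B}; we do not claim that infinite extensions of the ground field are exact.

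The proofs have a consequence which can be stated without condensed mathematics.

\begin{theorem}\label{thm:C}
A map $A\to B$ of affinoid $K$-algebras is flat if and only if $B$ is a direct summand of a Banach $A$-module which has a finite filtration by closed submodules with graded pieces $\Ocal(U_i)\TT$, where the $U_i\subset\Spa(A,A^\circ)$ are rational subsets.
\end{theorem}

The existence of the t-structure is formal: its connective part is generated by the objects $j_!P$, where $P$ is the standard compact projective generator of solid modules. There are two points which need new arguments.

The first is to recover $\Dcal(X)$ from the heart. On an affinoid we embed $j_!P$ into $P$ with a cokernel built from objects of the same kind. It follows that finite extensions of these objects generate $\QCoh(X)$ and efface higher cohomology. Unbounded complexes are controlled by the observation that $j_!P$ is locally a complex with two terms.

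The second is the exactness of flat pullback. The t-structure on $X$ only refers to open subsets of $X$, whereas we have to control sections over all open subsets of $Y$. Following \cite{Mik22}, we write the scalar extension along $A\to B$ as $R\intHom_A(N,-)$ for a compact object $N$, and we must show that $N$ is connective. We prove a fibrewise criterion for this (Theorem \ref{thm:key}), which is valid over any affinoid base. Generic freeness gives the connectivity over the residue field of the valuation ring of a point $x$. Two versions of Nakayama's lemma spread it to a locally closed constructible subset containing $x$. This suffices, because we may take for $x$ a generic point of the support of $\tau^{\geq1}N$.

\begin{remark}
The functor $j_!$ is due to Deligne for pro-coherent sheaves and to Clausen and Scholze for solid modules; see \cite{Ren25} for a comparison. The object $N$ and the use of small adic rings are taken from \cite{Mik22}. Theorem \ref{thm:C} is an analogue of the theorem of Positselski and Sl\'avik \cite{PS17} that a flat finitely presented algebra over a ring $R$ is a direct summand of a transfinite extension of modules $R[1/r]$. We borrow the term \emph{very flat} from their work, and the combination of generic freeness and completions in Section 3 has a model there. In overconvergent settings, such as the complex-analytic one of \cite{CC}, one localizes over a Hausdorff space and can treat quasi-coherent complexes as complexes of sheaves of modules. The difficulty on an adic space comes from the points of higher rank.
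\end{remark}

\subsection*{Outline of the paper}
Section 1 collects facts on solid modules and open immersions. Theorem \ref{thm:A} is proved in Section 2. Section 3 contains the fibrewise criterion. We deduce Theorem \ref{thm:B} in Section 4 and Theorem \ref{thm:C} in Section 5.

\subsection*{Convention}
\begin{itemize}
\item As in \cite{RC26, Mik23}, we work with light condensed sets, so that all our categories of modules are presentable. We use the light versions of the results quoted from \cite{CM, And21, Mik22}, which have the same proofs.
\item We use cohomological indexing. A complex is \emph{static} if it is concentrated in degree $0$. The functors $\otimes$, $f^*$, $f_*$ on solid modules are derived.
\item All adic spaces are analytic. An \emph{affinoid} is $\Spa(A,A^+)$ for a sheafy complete affinoid pair with $A$ a Tate ring, and $\pi$ denotes a pseudo-uniformizer.
\item We write $A_{\bs}$ for $(A,A^+)_{\bs}$ when $A^+$ is understood. For a discrete ring, an adic ring or a ring of integral elements we take $A^+=A$. For an affinoid $K$-algebra we take $A^+=A^\circ$.
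\item The standard t-structure on $\Dcal(A_{\bs})$ is written $(\Dcal_{\std}^{\leq0},\Dcal_{\std}^{\geq0})$, with cohomology functors $H^i$. The cohomology functors of the new t-structure are written $\qH^i$.
\end{itemize}

\section{Review of solid quasi-coherent complexes}
The material of this section is essentially known. We include proofs where we need a specific form of a statement.

\subsection{Solid modules}
Let $(A,A^+)$ be a complete affinoid pair. We put $P_{\Zbb}=\prod_{\Nbb}\Zbb$ and $P_A=P_{\Zbb}\otimes_{\Zbb_{\bs}}A_{\bs}$. We will use the following facts.
\begin{itemize}
\item[(S1)] The object $P_A$ is static, and it is a compact projective generator of the category of $A_{\bs}$-modules. We have $P_A\oplus P_A\cong P_A\cong P_A\otimes P_A$. Moreover $P_A=\varinjlim\prod_{\Nbb}M\subset\prod_{\Nbb}A$, where $M\subset A$ runs over the quasi-finitely generated modules over finitely generated subrings of $A^+$ (\cite[Theorem 3.27]{And21}). For a discrete ring $R$ this is the colimit of $\prod_{\Nbb}R'$ over the finitely generated subrings $R'\subset R$, and $R\mapsto P_R$ commutes with filtered colimits.
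\item[(S2)] The category $\Dcal(A_{\bs})$ is the category of $A$-modules in $\Dcal(R_{\bs})$, where $R$ is $A^+$ with the discrete topology. If $A\to B$ is surjective and $B^+$ is the integral closure of the image of $A^+$, then $\Dcal(B_{\bs})$ is the category of $B$-modules in $\Dcal(A_{\bs})$ (\cite[Theorem 3.28, Proposition 3.32]{And21}).
\item[(S3)] An exact sequence of Banach modules over a complete Tate ring is strict, and gives an exact sequence of condensed modules (the open mapping theorem and \cite[Lemma 3.1]{And21}).
\item[(S4)] Let $A_0$ be a complete $\pi$-adic ring in which $\pi$ is a non-zero-divisor. Then $A_0$ is a filtered union of complete $\pi$-adic subrings $A_\lambda$ such that $P_{A_0}=\varinjlim P_{A_\lambda}$ and each $P_{A_\lambda}$ is $\pi$-adically complete (\cite[Proposition 3.8, Lemma 3.9]{Mik22}).
\end{itemize}
We call an $A_{\bs}$-module \emph{finitely generated} if it is a quotient of $P_A$. A compact object of $\Dcal(A_{\bs})$ is bounded above. Its top cohomology is compact in the abelian category of $A_{\bs}$-modules, hence finitely generated.

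The following lemma is due to Clausen and Scholze (cf.\ \cite[Corollary 3.4.3]{RC26}). It uses that we work in the light setting.

\begin{lemma}\label{lem:Pflat}
The functor $-\otimes P_A$ is t-exact for the standard t-structure on $\Dcal(A_{\bs})$.
\end{lemma}
\begin{proof}
By (S2) it is enough to treat a discrete ring $R$. For $M\in\Dcal(R_{\bs})$ we have $M\otimes_{R_{\bs}}P_R\simeq\varinjlim_{R'}M\otimes_{R'_{\bs}}P_{R'}$, where $R'$ runs over the finitely generated subrings: both sides commute with colimits in $M$ and agree for $M=P_R$. So we may assume that $R$ is finitely generated, and $P_R=\prod_{\Nbb}R$.

Let $Q\subset\prod_{\Nbb}R$ be a closed submodule, and let $Q^i\subset Q$ consist of the elements whose first $i$ coordinates vanish. Each $Q^i/Q^{i+1}$ is an ideal of $R$. Lifts of finitely many generators of each of these ideals define a map $P_R\to Q$. Solving for one coordinate at a time gives a continuous set-theoretic section, so this map is a surjection of condensed modules. The kernel of a map $P_R\to P_R$ is closed, so every finitely presented module $M$ has a resolution by copies of $P_R$. On such a resolution $-\otimes P_R$ agrees with the exact functor $\prod_{\Nbb}$. Thus $M\otimes P_R$ is static. Every module is a filtered colimit of finitely presented ones.
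\end{proof}

Let $T=(T_1,\dots,T_n)$. We put $P_A^{(n)}=\intHom_{\Zbb}(\Zbb[T],\Zbb)\otimes_{\Zbb_{\bs}}A_{\bs}$, which is isomorphic to $P_A$ if $n\geq1$. Its sections are families $(m_i)_{i\in\Nbb^n}$, and it is an $A\TT$-module, on which $\sum_k a_kT^k$ acts by $(m_i)_i\mapsto(\sum_ka_km_{i+k})_i$. For $M\in\Dcal(A_{\bs})$ we put
$$M\TT=M\otimes_{A_{\bs}}(A\TT,A^+\TT)_{\bs}.$$
There is a natural $A\TT$-linear equivalence
\begin{equation}\label{eq:disc}
M\TT\simeq R\intHom_A(P_A^{(n)},M)=R\intHom_{\Zbb}(P_{\Zbb}^{(n)},M).
\end{equation}
For $A=\Zbb$ this is \cite[Lemma 2.9]{Mik22}. The general case follows by base change as in the proof of \cite[Theorem 4.10]{Mik22}, since $\Zbb_{\bs}\to\Zbb[T]_{\bs}$ is steady and its base change is $A_{\bs}\to A\TT_{\bs}$ (\cite[Lemmas 3.8, 4.7]{And21}).

\begin{definition}
For a bounded complex $F$ of finite projective $A\TT$-modules, we put $N(F)=\Hom_{A\TT}(F,P_A^{(n)})$. This is a bounded complex of compact projective $A_{\bs}$-modules.
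\end{definition}

Thus $N$ is an exact contravariant functor on perfect complexes of $A\TT$-modules. It commutes with scalar extension along maps of complete affinoid pairs. If $A$ is a finitely generated discrete ring, then $N(F)=\intHom_A(F,A)$. By \eqref{eq:disc},
\begin{equation}\label{eq:N}
R\intHom_A(N(F),M)\simeq F\otimes_{A\TT}M\TT.
\end{equation}

\subsection{Open immersions}
Let $X=\Spa(A,A^+)$ be an affinoid and $a\in A$. We call the subsets $\{|a|\leq1\}$ and $\{|a|\geq1\}$ \emph{simple}, and attach to them the polynomials $q=T-a$ and $q=1-aT$ respectively.

Every rational subset $U=\{|a_1|,\dots,|a_r|\leq|b|\neq0\}$ is reached from $X$ by a finite chain of simple subsets. Indeed, choose $m$ with $|\pi^m|\leq|b|$ on $U$, pass to $\{|b/\pi^m|\geq1\}$, and impose the conditions $|a_i/b|\leq1$ one by one.

\begin{lemma}\label{lem:simple}
Let $U\subset X$ be simple with polynomial $q$. Then $q$ is a non-zero-divisor of $A\TT$ and $\Ocal(U)=A\TT/(q)$. For $M\in\Dcal(X)$ we have
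$$R\Gamma(U,M)\simeq\cofib(q\colon M\TT\to M\TT).$$
\end{lemma}
\begin{proof}
Let $B_1$ and $B_2$ be the rings of functions on $\{|a|\leq1\}$ and $\{|a|\geq1\}$. Since $A$ is sheafy, $A\TT\to B_1\TT\times B_2\TT$ is a topological embedding. Over each $B_i$, the polynomial $q$ is a unit multiple of $T-c$ or $1-cT$ with $c$ power-bounded. If $y=(T-c)z$, then $z_i=\sum_{k\geq0}c^ky_{i+1+k}$. If $y=(1-cT)z$, then $z_i=\sum_{k=0}^ic^ky_{i-k}$. Hence multiplication by $q$ is a topological embedding on $B_i\TT$, and therefore on $A\TT$. In particular $(q)$ is closed, so $\Ocal(U)=A\TT/(q)$. The last claim follows from (S2) and (S3).
\end{proof}

\begin{proposition}\label{prop:open}
Let $j\colon U\to X$ be an open immersion of adic spaces.
\begin{enumerate}
\item The functor $j^*$ commutes with limits, so it has a left adjoint $j_!$.
\item We have $j_!(j^*M\otimes M')\simeq M\otimes j_!M'$.
\item Let $g\colon Y\to X$ be a morphism, and let $j'$, $g'$ be the base changes of $j$, $g$. Then $j^*g_*\simeq g'_*j'^*$ and $j'_!g'^*\simeq g^*j_!$. In particular $j^*j_*\simeq\id\simeq j^*j_!$.
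\end{enumerate}
\end{proposition}
\begin{proof}
By adjunction, it is enough to show that $j^*$ commutes with limits, with $R\intHom$ and with $g_*$. Suppose that $X$ and $Y$ are affinoid. If $U$ is simple, this follows from Lemma \ref{lem:simple} and \eqref{eq:disc}. So it holds if $U$ is rational.

For the general case we use \v{C}ech descent twice. An open subset of an affinoid is covered by rational subsets, which are stable under intersection. An arbitrary adic space is covered by affinoids, whose intersections are open subsets of affinoids. At each step the transition functors commute with limits and $R\intHom$, so these are computed locally. The same two steps write $g_*M$ as a limit of direct images from affinoid open subsets of $Y$. This proves $j^*g_*\simeq g'_*j'^*$ for $X$ affinoid, $U$ rational and $Y$ arbitrary. Hence the direct images formed locally on $X$ glue to a right adjoint of $g^*$.
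\end{proof}

If $X$ is affinoid and $U$ is simple, Lemma \ref{lem:simple}, \eqref{eq:disc} and the Yoneda lemma give
\begin{equation}\label{eq:shriek}
j_!\Ocal_U\simeq\fib(q(\sigma)\colon P_A\to P_A),
\end{equation}
where $\sigma(m_0,m_1,\dots)=(m_1,m_2,\dots)$. Locally, this describes every quasi-compact open subset.

\begin{lemma}\label{lem:localform}
Let $U$ be a quasi-compact open subset of an affinoid $X$. Every $x\in X$ has a rational neighbourhood $W$ such that $U\cap W=\{|t|\geq1\}$ for some $t\in\Ocal^+(W)$.
\end{lemma}
\begin{proof}
Suppose that $U=\{|a_1|,\dots,|a_r|\leq|b|\}$, where $a_1,\dots,a_r,b$ generate the unit ideal. Let $h$ be one of these elements with the largest absolute value at $x$. We take $W=\{|a_1|,\dots,|a_r|,|b|\leq|h|\}$ and $t=b/h$. In general, we therefore have $U=\bigcup_{i=1}^m\{|t_i|\geq1\}$ near $x$, with $|t_i|\leq1$. Let $t$ be one of $t_1,\dots,t_m,\pi$ with the largest absolute value at $x$, and impose $|t_1|,\dots,|t_m|,|\pi|\leq|t|$.
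\end{proof}

\section{The abelian category of quasi-coherent sheaves}
In this section we prove Theorem \ref{thm:A}. Let $X$ be an adic space.

\subsection{The t-structure}
Let $P_X\in\Dcal(X)$ be the pullback of $P_{\Zbb}$. For an open subset $j\colon U\to X$ we put $G_U=j_!P_U$. By adjunction and Proposition \ref{prop:open}, we have
\begin{gather}
\Hom(G_U,M[i])=\Hom(P_{\Zbb},H^i(U,M)),\label{eq:G1}\\
G_U\otimes G_V\simeq G_{U\cap V},\qquad f^*G_U\simeq G_{f^{-1}(U)},\label{eq:G2}
\end{gather}
where $H^i(U,M)$ is the solid abelian group $H^i(R\Gamma(U,M))$.

\begin{definition}
Let $\Dcal^{\leq0}(X)$ be the smallest full subcategory of $\Dcal(X)$ which contains every $G_U$ and is stable under colimits and extensions. By \cite[Proposition 1.4.4.11]{HA} it is the connective part of an accessible t-structure. By \eqref{eq:G1} the coconnective part is the category $\Dcal^{\geq0}(X)$ of the introduction. We denote the heart by $\QCoh(X)$.
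\end{definition}

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item The functors $\otimes$ and $f^*$ are right t-exact, and $f_*$ is left t-exact. Restriction to an open subset is t-exact.
\item Membership in $\Dcal^{\leq0}$ and in $\Dcal^{\geq0}$ can be checked on an open covering. In particular $U\mapsto\QCoh(U)$ is a stack.
\item If $X$ is affinoid, then $\Dcal^{\leq0}(X)$ is generated by the compact objects $G_U$ with $U$ rational, and it contains $\Dcal_{\std}^{\leq0}$.
\item The t-structure is right complete and compatible with filtered colimits, and $\QCoh(X)$ is a Grothendieck abelian category.
\item Let $M\in\Dcal(X)$. If $X$ is covered by affinoids $W$ such that $R\Gamma(U,M)$ is static for all rational $U\subset W$, then $M\in\QCoh(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \eqref{eq:G2} and the description of $\Dcal^{\geq0}$. Hence truncations commute with restriction, and (2) follows because vanishing is a local condition. If $X$ is affinoid, then $R\Gamma(U,M)$ is a limit of sections over rational subsets for every open $U$. So it is enough to test $\Dcal^{\geq0}(X)$ on rational subsets, for which $R\Gamma(U,-)$ commutes with colimits. As $G_X=P_X$ generates $\Dcal_{\std}^{\leq0}$, we get (3), and then (5). By (2) and (3), $\Dcal^{\geq0}(X)$ is stable under filtered colimits for every $X$. Clearly $\bigcap_n\Dcal^{\geq n}(X)=0$. So (4) follows from the dual of \cite[Proposition 1.2.1.19]{HA} and from \cite[Remark 1.3.5.23]{HA}.
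\end{proof}

For example, $\Ocal_X$, $\Ocal_X\TT$ and $P_X$ lie in $\QCoh(X)$, and so does $f_*\Ocal_Y$ for every morphism $f\colon Y\to X$ of affinoids. The functor $\qH^0(-\otimes-)$ makes $\QCoh(X)$ symmetric monoidal. We call $E\in\Dcal(X)$ \emph{flat} if $E\otimes-$ is t-exact. A flat object lies in $\QCoh(X)$.

\begin{proposition}\label{prop:Gflat}
For every open subset $j\colon U\to X$, the functor $j_!$ is t-exact, and $G_U$ is flat.
\end{proposition}
\begin{proof}
The functor $j_!$ is right t-exact because $j^*$ is left t-exact. For an affinoid $W\subset X$ we have $R\Gamma(W,M\otimes P_X)=R\Gamma(W,M)\otimes P_{\Ocal(W)}$. So $P_X$ is flat by Lemma \ref{lem:Pflat}.

We claim that $j_!\Ocal_U\otimes-$ is left t-exact. We may assume that $X$ is affinoid. The object $j_!\Ocal_U$ is the filtered colimit of the corresponding objects for the quasi-compact open subsets of $U$, so we may assume that $U$ is quasi-compact. By Lemma \ref{lem:localform} and \eqref{eq:shriek}, $j_!\Ocal_U$ is then locally the fibre of an endomorphism of $P_X$. This proves the claim.

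Thus $j_!\Ocal_U$ and $G_U\simeq j_!\Ocal_U\otimes P_X$ are flat. Finally $j_!M\simeq j_!\Ocal_U\otimes j_*M$, so $j_!$ is left t-exact.
\end{proof}

For $x\in X$ and $M\in\Dcal(X)$, we put $M_x=\varinjlim_{U\ni x}R\Gamma(U,M)\in\Dcal(\Zbb_{\bs})$.

\begin{proposition}\label{prop:stalk}
\leavevmode
\begin{enumerate}
\item If $M\in\QCoh(X)$, then $M_x$ is concentrated in degrees $0$ and $1$. If $x$ has rank one, then $M\mapsto M_x$ is t-exact.
\item If $X$ is an affinoid of Krull dimension at most $d$, then $H^i(X,M)=0$ for all $M\in\Dcal^{\leq0}(X)$ and $i>d+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $X$ is affinoid. The functors $M\mapsto M_x$ and $R\Gamma(X,-)$ are left t-exact and commute with colimits. It is therefore enough to prove the upper bounds for $M=G_U$ with $U$ rational. Near $x$ we have $U=\{|t|\geq1\}$, and $G_U$ is the fibre of an endomorphism of $P_X$. So $(G_U)_x$ is concentrated in degrees $0$ and $1$. If $x\in U$, it is static. If $x\notin U$ has rank one, then $x$ lies in $\{|t^m|\leq|\pi|\}$ for some $m$. This open subset misses $U$, so $(G_U)_x=0$. This proves (1).

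The sheaf $W\mapsto R\Hom(P_{\Zbb},R\Gamma(W,G_U))$ takes values in coconnective complexes of abelian groups. So it is a bounded below complex of abelian sheaves on $X$, and by (1) its cohomology sheaves lie in degrees $0$ and $1$. A spectral space of dimension at most $d$ has cohomological dimension at most $d$ (\cite[Tag 0A3G]{SP}). This proves (2).
\end{proof}

\begin{example}\label{ex:disc}
Let $X$ be the closed unit disc over $K$ with coordinate $z$, and let $U=\{|z|=1\}$. By \eqref{eq:shriek}, $R\Gamma(X,j_!\Ocal_U)$ is the fibre of $1-z\sigma$ on $P_{K\langle z\rangle}$. A section $(m_i)$ of the kernel satisfies $m_i=z^km_{i+k}$ for all $k$, so it is zero. Since $j_!\Ocal_U\neq0$, we get $H^1(X,j_!\Ocal_U)\neq0$. This static module restricts to $\Ocal_U[1]$, which shows that the standard t-structures do not glue.

Now take any t-structures on $\Dcal(X)$ and $\Dcal(U)$ for which $j^*$ is t-exact and $\Ocal_U$ is connective. Then $j_!\Ocal_U$ is connective, so $R\Gamma(X,-)$ is not right t-exact.
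\end{example}

\subsection{Very flat objects and the derived category}
\begin{definition}
An object of $\Dcal(X)$ is \emph{very flat} if it is a direct sum of finite iterated extensions of objects $G_U$. If $X$ is affinoid, we denote by $\Ecal$ the class of finite iterated extensions of objects $G_U$ with $U$ rational.
\end{definition}

Very flat objects are flat, and they are stable under pullback and under $j_!$.

\begin{lemma}\label{lem:embed}
Let $X=\Spa(A,A^+)$ be an affinoid.
\begin{enumerate}
\item For every rational subset $U$ there is a fibre sequence $G_U\to P_X\to E$ with $E\in\Ecal$.
\item Every $E\in\Ecal$ is represented by a bounded complex of finite sums of copies of $P_A$ placed in degrees $\geq0$. In particular $\Hom(E,W)=0$ for all $W\in\Dcal_{\std}^{\leq-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be rational, and let $V'\subset V$ be simple. We tensor \eqref{eq:shriek} for $V'\subset V$ with $P_V$ and extend by zero to $X$. This gives a fibre sequence $G_{V'}\to G_V\to G_V$. Now choose a chain of simple subsets from $X$ to $U$. Then (1) follows from the octahedral axiom. The complexes described in (2) are stable under fibres and extensions, so (2) follows too.
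\end{proof}

\begin{proposition}\label{prop:approx}
Let $X$ be an affinoid. Let $\Ccal$ be the class of objects $C$ which admit a fibre sequence $E\to C\to W$ with $E\in\Ecal$ and $W\in\Dcal_{\std}^{\leq-1}$. Then every object of $\Dcal^{\leq0}(X)$ is a filtered colimit of objects of $\Ccal$.
\end{proposition}
\begin{proof}
First we show that $\Ccal$ is stable under extensions. Let $C'\to C\to C''$ be a fibre sequence, and take $E'\to C'\to W'$ and $E''\to C''\to W''$ as in the statement. By Lemma \ref{lem:embed} (2), the composite $E''\to C''\to C'[1]\to W'[1]$ vanishes. So $E''\to C'[1]$ lifts to a map $E''\to E'[1]$. Its fibre $E$ lies in $\Ecal$, and we get a map $E\to C$ whose cofibre is an extension of $W''$ by $W'$. Thus $C\in\Ccal$.

By Lemma \ref{lem:embed} (1) there is a fibre sequence $E\to G_U[1]\to P_X[1]$ for every rational $U$. So $G_U[1]\in\Ccal$, and hence $\Ecal[1]\subset\Ccal$. As $\Dcal_{\std}^{\leq-1}\subset\Ccal$, it follows that $\Ccal$ is stable under the shift $[1]$.

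Let $\Ucal\subset\Ccal$ be the smallest full subcategory containing $\Ecal$ and stable under $[1]$ and extensions. It consists of compact objects and is stable under finite colimits. So $\Ind(\Ucal)$ is a full subcategory of $\Dcal(X)$ stable under colimits. By Proposition \ref{prop:basic} (3), it remains to see that $\Ind(\Ucal)$ is stable under extensions. Let $M'\to M\to M''$ be a fibre sequence with $M',M''\in\Ind(\Ucal)$. Writing $M''$ as a filtered colimit and pulling back, we may assume $M''\in\Ucal$. Write $M'=\varinjlim C_i$ with $C_i\in\Ucal$. The map $M''\to M'[1]$ factors through some $C_{i_0}[1]$, and $M$ is the filtered colimit of the objects $\fib(M''\to C_i[1])\in\Ucal$ for $i$ under $i_0$.
\end{proof}

\begin{theorem}\label{thm:derived}
\leavevmode
\begin{enumerate}
\item For every $M\in\Dcal^{\leq0}(X)$ there are a very flat object $E$ and a map $E\to M$ such that $E\to\qH^0(M)$ is an epimorphism.
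\item If $X$ is locally of finite Krull dimension, then the inclusion of the heart extends to a t-exact equivalence $\Dcal(\QCoh(X))\simeq\Dcal(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $X$ is affinoid. Write $M=\varinjlim C_i$ with $E_i\to C_i\to W_i$ as in Proposition \ref{prop:approx}. Since $W_i\in\Dcal^{\leq-1}(X)$, the map $E_i\to\qH^0(C_i)$ is an epimorphism. So $E=\bigoplus E_i$ works. In general, take a covering by affinoids $j_\alpha\colon U_\alpha\to X$ and such maps $E_\alpha\to j_\alpha^*M$. Then $\bigoplus j_{\alpha!}E_\alpha\to M$ is an epimorphism on $\qH^0$, because it is so on each $U_\alpha$. This proves (1).

For (2) we use the following criterion (\cite[Theorem C.5.4.9, Remark C.5.4.11]{SAG}). Consider a presentable stable $\infty$-category with an accessible right complete t-structure which is compatible with filtered colimits. It is the derived category of its heart provided that $\bigcap_n\Dcal^{\leq-n}=0$ and that every connective object receives a map from an object of the heart which is an epimorphism on cohomology in degree $0$. The second condition is (1). If $M\in\bigcap_n\Dcal^{\leq-n}(X)$, then $R\Gamma(U,M)=0$ for every finite-dimensional affinoid $U$ by Proposition \ref{prop:stalk} (2). Hence $M=0$.
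\end{proof}

\begin{corollary}\label{cor:functors}
Let $f\colon Y\to X$ be a morphism of adic spaces which are locally of finite Krull dimension, and let $M\in\QCoh(X)$.
\begin{enumerate}
\item On $\QCoh(X)$, the functors $\qH^{-i}f^*$ and $\qH^{-i}(M\otimes-)$ are the left derived functors of $\qH^0f^*$ and $\qH^0(M\otimes-)$. They are computed by very flat resolutions.
\item The functors $H^i(U,-)$ and $\qH^iR\intHom(M,-)$ on $\QCoh(X)$, and $R^if_*\coloneqq\qH^if_*$ on $\QCoh(Y)$, are the right derived functors of the functors obtained for $i=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The functors $f^*$ and $M\otimes-$ send very flat objects to the heart. So (1) follows from Theorem \ref{thm:derived} (1). Let $I\in\QCoh(X)$ and $J\in\QCoh(Y)$ be injective. By Theorem \ref{thm:derived} (2), the complexes
$$R\Hom(G_U,I),\qquad R\Hom(G_U\otimes M,I),\qquad R\Hom(f^*G_U,J)$$
are static, since the first arguments lie in the heart. So $I$, $R\intHom(M,I)$ and $f_*J$ have static sections over every open subset. They lie in the heart by Proposition \ref{prop:basic} (5). This proves (2).
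\end{proof}

This completes the proof of Theorem \ref{thm:A}. The last argument also shows that an injective object of $\QCoh(X)$ is an ordinary sheaf of condensed $\Ocal_X$-modules, without higher cohomology on any open subset. Every object of $\QCoh(X)$ is the kernel in $\QCoh(X)$ of a map between two such sheaves.

\section{A fibrewise criterion}
\subsection{Nakayama lemmas}
Let $(A,A^+)$ be a complete affinoid pair. Let $u$ be the endomorphism $(m_0,m_1,\dots)\mapsto(0,m_0,m_1,\dots)$ of $P_A$. For $t,t_1,\dots,t_r\in A^+$ we put
$$\Lambda_t=\cofib(u-t\colon P_A\to P_A),\qquad\Lambda_{t_1,\dots,t_r}=\Lambda_{t_1}\otimes\dots\otimes\Lambda_{t_r}.$$
These are compact objects of $\Dcal(A_{\bs})$ which lie in $\Dcal_{\std}^{\leq0}$, and their formation commutes with scalar extension. For $A=\Zbb[t]$ we get $\Lambda_t=\Zbb[[t]]$.

We have $\sigma\circ(u-t)=1-t\sigma$ and $\cofib(\sigma)=A[1]$. So the octahedral axiom gives a fibre sequence
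\begin{equation}\label{eq:Lambda}
\fib(1-t\sigma)\to A\to\Lambda_t.
\end{equation}

\begin{lemma}\label{lem:nak}
Let $R$ be a ring of integral elements of a complete Tate ring, and let $H$ be a finitely generated $R_{\bs}$-module.
\begin{enumerate}
\item If $H=\pi H$, then $H=0$.
\item If $t\in R$ and $H=tH$, then $H^0(H\otimes\Lambda_t)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we put $t=\pi$. Take a surjection $\varphi\colon P_R\to H$. Since $t\varphi$ is also surjective, we have $\varphi=t\varphi e$ for an endomorphism $e$ of $P_R$. Thus $H$ is a quotient of the cokernel of $1-te$.

We prove (1). The ring $R$ is the filtered union of the rings of definition $A_0\subset R$ containing $\pi$, and $P_R=\varinjlim P_{A_0}$ by (S1). An endomorphism of $P_R$ is a map from the compact object $P_{\Zbb}$ to $P_R$. So $e$ is defined over a subring $A_\lambda$ as in (S4). Since $P_{A_\lambda}$ is $\pi$-adically complete, $1-\pi e$ is invertible. Hence $H=0$.

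We prove (2). The module $H^0(H\otimes\Lambda_t)$ is finitely generated. By (1), it is enough to show that $(1-te)\otimes\id_{\Lambda_t}$ becomes an equivalence over $(R/\pi)_{\bs}$. Modulo $\pi$, both $e$ and $t$ are defined over a finitely generated subring $R'$. Put $P=P_{R'}=\prod_{\Nbb}R'$. Then $P\otimes P=\varprojlim_mP[u]/u^m$, compatibly with endomorphisms of the first factor. Therefore
$$P\otimes\Lambda_t\simeq R\varprojlim_m\cofib(u-t\colon P[u]/u^m\to P[u]/u^m).$$
On the cohomology of the $m$-th term, $t$ acts as $u$, hence nilpotently. So $1-te$ is an equivalence on each term, and on the limit.
\end{proof}

For the rest of this section, $X=\Spa(A,A^+)$ is an affinoid unless otherwise stated. For $x\in X$, let $L_x$ be the completed residue field and $L_x^+\subset L_x$ the valuation ring of $x$. We write $(L_x)_{\bs}$ for $(L_x,L_x^+)_{\bs}$. The kernel of $\Ocal_{X,x}^+\to L_x^+$ is $\pi$-divisible, and $L_x^+$ is the $\pi$-adic completion of the image. Hence
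\begin{equation}\label{eq:stalk}
\varinjlim_{U\ni x}\Ocal^+(U)/\pi^m=L_x^+/\pi^m\qquad(m\geq1).
\end{equation}

\begin{lemma}\label{lem:spread}
Let $C\in\Dcal(X)$ be compact, and suppose that $C\otimes_{A_{\bs}}(L_x)_{\bs}\in\Dcal_{\std}^{\leq0}$. Then $C|_U\in\Dcal_{\std}^{\leq0}$ for some rational neighbourhood $U$ of $x$.
\end{lemma}
\begin{proof}
Suppose $C\in\Dcal_{\std}^{\leq b}$ with $b>0$. By induction, it is enough to find $U$ with $H^b(C|_U)=0$. Choose a surjection $P_A\to H^b(C)$, and let $H$ be the image of $P_{A^+}$. This is a finitely generated $A^+_{\bs}$-module with $H[1/\pi]=H^b(C)$. Let $H_U$ and $H_x$ be its underived scalar extensions to $\Ocal^+(U)_{\bs}$ and $(L_x^+)_{\bs}$.

By assumption $H_x[1/\pi]=0$. As $H_x$ is finitely generated, $\pi^mH_x=0$ for some $m$. By \eqref{eq:stalk} and (S1), we have $\varinjlim_UH_U/\pi^{m+1}=H_x/\pi^{m+1}$. So the composite
$$P_{\Zbb}\to H_U\xrightarrow{\pi^m}H_U/\pi^{m+1}$$
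vanishes in the colimit, and therefore for some $U$. Then $\pi^mH_U=\pi^{m+1}H_U$. Lemma \ref{lem:nak} (1) gives $\pi^mH_U=0$, and so $H^b(C|_U)=H_U[1/\pi]=0$.
\end{proof}

\subsection{The criterion}
\begin{proposition}\label{prop:criterion}
Let $C\in\Dcal(X)$. Suppose that for every $x\in X$ there are a rational neighbourhood $U$ and elements $t_1,\dots,t_r\in\Ocal^+(U)$ such that $|t_i(x)|<1$ for all $i$ and
$$C|_U\otimes\Lambda_{t_1,\dots,t_r}\in\Dcal_{\std}^{\leq0}.$$
Then $C\in\Dcal^{\leq0}(X)$.
\end{proposition}
\begin{proof}
Let $M=\tau^{\geq1}C$ be the truncation for the new t-structure. Let $Z$ be the complement of the largest open subset on which $M$ vanishes, and suppose $Z\neq\emptyset$. Choose the generic point $x$ of an irreducible component of $Z$, and take $U$ and $t_i$ for this point.

The only generization of $x$ in $Z$ is $x$. So the set $Z\cap\{|t_i|\geq1\}\subset U$ does not meet the intersection of all rational neighbourhoods of $x$. All these sets are closed in the constructible topology, which is compact. After shrinking $U$, we may therefore assume that $M$ vanishes on each $\{|t_i|\geq1\}\subset U$. The hypothesis on $C|_U$ is preserved.

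We now work in $\Dcal(U)$. By Lemma \ref{lem:simple} and \eqref{eq:disc}, we have $R\intHom(\fib(1-t_i\sigma),M|_U)=0$. So \eqref{eq:Lambda} gives $R\intHom(\Lambda_{t_i},M|_U)\simeq M|_U$. Hence
$$\Hom(C|_U,M|_U)=\Hom(C|_U\otimes\Lambda_{t_1,\dots,t_r},M|_U)=0,$$
because $M|_U\in\Dcal^{\geq1}(U)\subset\Dcal_{\std}^{\geq1}$. But $M|_U=\tau^{\geq1}(C|_U)$, so $M|_U=0$. This contradicts $x\in Z$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $x\in X$, and let $F$ be a perfect complex over $L_x\langle T_1,\dots,T_n\rangle$ with cohomology in degrees $\geq0$. Then there are $t_1,\dots,t_r\in\Ocal_{X,x}^+$ with $|t_i(x)|<1$ such that $N(F)\otimes\Lambda_{t_1,\dots,t_r}$ lies in $\Dcal_{\std}^{\leq0}((L_x)_{\bs})$.
\end{lemma}
\begin{proof}
Write $L=L_x$ and $R=L_x^+$. Let $\mfrak$ be the maximal ideal of $R$, and $k=R/\mfrak$. The conclusion is preserved when we enlarge the family $(t_i)$. The ring $L\TT$ is regular, and $N(F)$ is a finite extension of the objects $N(H^i(F))[i]$ with $i\geq0$. So we may assume that $F$ is a finitely generated module. Choose a finitely generated $R\TT$-submodule $F_0\subset F$ with $F_0[1/\pi]=F$.

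First, we show that $F_0$ is perfect. By a theorem of Gabber, every finitely generated $\pi$-torsion-free $R\TT$-module is finitely presented (\cite[Chapter 0, Corollary 9.2.7]{FK18}). So $F_0$ has a resolution by finite free $R\TT$-modules. These modules and $F_0$ are torsion-free, hence flat, over the valuation ring $R$. Thus, for every prime $\pfrak\ni\pi$ of $R$, the complex $F_0\otimes_{R\TT}^{\Lbb}\kappa(\pfrak)[T]$ is static. Every maximal ideal of $R\TT$ contains $\pi$, and $\kappa(\pfrak)[T]$ has global dimension $n$. So the derived fibres of $F_0$ at all maximal ideals lie in degrees $[-n,0]$, and $F_0$ is perfect by \cite[Tag 068V]{SP}. We put $C=N(F_0)\in\Dcal(R_{\bs})$. This is a compact object whose scalar extension to $(L,R)_{\bs}$ is $N(F)$.

Next, we show that $C\otimes_{R_{\bs}}k_{\bs}\in\Dcal_{\std}^{\leq0}$. This object is $N(E)$, where $E$ is a bounded complex of finite projective $k[T]$-modules which resolves $F_0\otimes_Rk$. We descend $E$ to such a complex $E'$ over $S[T]$, where $S\subset k$ is a finitely generated subring. By generic freeness, we may invert a non-zero element of $S$ and assume that all $H^i(E')$ are free over $S$. Then $E'$ is homotopy equivalent to $\bigoplus_iH^i(E')[-i]$ as a complex of $S$-modules. Tensoring with $k$ shows that $H^i(E')=0$ for $i\neq0$. So $N(E')=\intHom_S(E',S)$ is static, and its scalar extension $N(E)$ lies in $\Dcal_{\std}^{\leq0}$.

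Finally, suppose $C\in\Dcal_{\std}^{\leq b}$ with $b>0$, and put $H=H^b(C)$. Since $k=\varinjlim_{0\neq t\in\mfrak}R/t$, we have
$$\varinjlim_tH/tH=H^b(C\otimes_{R_{\bs}}k_{\bs})=0.$$
As $H$ is finitely generated, $H=tH$ for some non-zero $t\in\mfrak$. Multiplying $t$ by a unit, we may assume that it comes from $\Ocal_{X,x}^+$, whose image is dense. By Lemma \ref{lem:nak} (2), $C\otimes\Lambda_t\in\Dcal_{\std}^{\leq b-1}$. This object is again compact, and its scalar extension to $k_{\bs}$ again lies in $\Dcal_{\std}^{\leq0}$. We repeat the argument until $b=0$, and then invert $\pi$.
\end{proof}

\begin{theorem}\label{thm:key}
Let $F$ be a perfect complex over $A\TT=A\langle T_1,\dots,T_n\rangle$. Suppose that $F\otimes_{A\TT}^{\Lbb}L_x\TT$ has cohomology in degrees $\geq0$ for every $x\in X$. Then $N(F)\in\Dcal^{\leq0}(X)$. Consequently,
$$F\otimes_{A\TT}M\TT\in\Dcal_{\std}^{\geq0}\qquad\text{for every }M\in\Dcal^{\geq0}(X).$$
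\end{theorem}
\begin{proof}
Let $x\in X$. Take $t_1,\dots,t_r$ as in Lemma \ref{lem:fibre}, and a rational neighbourhood $U$ of $x$ with $t_i\in\Ocal^+(U)$. By Lemma \ref{lem:spread}, the compact object $N(F)|_U\otimes\Lambda_{t_1,\dots,t_r}$ lies in $\Dcal_{\std}^{\leq0}$ after shrinking $U$. So $N(F)\in\Dcal^{\leq0}(X)$ by Proposition \ref{prop:criterion}. Then $P_X\otimes N(F)$ lies in $\Dcal^{\leq0}(X)$ as well, and the last claim follows from \eqref{eq:N}.
\end{proof}

We record what this gives without noetherian hypotheses.

\begin{corollary}\label{cor:general}
Let $f\colon Y\to X$ be a morphism of arbitrary adic spaces. Suppose that, locally on $X$ and $Y$, it is given by a map $(A,A^+)\to(B,B^+)$ which extends to a surjection $A\langle T_1,\dots,T_n\rangle\to B$ such that
\begin{itemize}
\item $B^+$ is the integral closure of the image of $A^+\TT$,
\item $B$ is a perfect $A\TT$-module, and
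\item $B_x=B\otimes_{A\TT}^{\Lbb}L_x\TT$ is static for all $x\in\Spa(A,A^+)$.
\end{itemize}
Then $f^*$ is t-exact.
\end{corollary}
\begin{proof}
We may assume that $X=\Spa(A,A^+)$ and $Y=\Spa(B,B^+)$. Let $F$ be a finite resolution of $B$ by finite projective $A\TT$-modules, and let $M\in\Dcal^{\geq0}(X)$. By (S2) and (S3), $R\Gamma(Y,f^*M)=F\otimes_{A\TT}M\TT$. This lies in $\Dcal_{\std}^{\geq0}$ by Theorem \ref{thm:key}.

It remains to see that the hypotheses pass to rational subsets of $Y$, and it suffices to treat a simple subset. Its ring is $B'=B\langle S\rangle/(q)$, where $S$ is a new variable and $q$ is a non-zero-divisor. The first condition is inherited. Since $F$ is a strict resolution, $F\langle S\rangle$ resolves $B\langle S\rangle$. So $B'$ is perfect over $A\langle T,S\rangle$. For the same reason, $B'_x$ is the cone of $q$ on $B_x\langle S\rangle$. This is static by Lemma \ref{lem:simple}, applied to the affinoid $L_x$-algebra $B_x$.
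\end{proof}

\section{Flat morphisms over a complete non-archimedean field}
In this section we prove Theorem \ref{thm:B}. A \emph{rigid analytic variety} is an adic space locally of finite type over $\Spa(K,\Ocal_K)$. It is locally of finite Krull dimension.

An $\Ocal_X$-module is quasi-coherent in the sense of \cite[\S 2.1]{Con06} if and only if it is locally the sheaf $\widetilde{G}$ associated to an abstract module $G$ over an affinoid algebra.

\begin{proposition}\label{prop:conrad}
For a rigid analytic variety $X$, the category of such sheaves embeds fully faithfully and exactly into $\QCoh(X)$.
\end{proposition}
\begin{proof}
Let $X=\Spa(A,A^\circ)$. The unit of $\Dcal(X)$ is compact, with derived endomorphism ring $A$. So the colimit-preserving symmetric monoidal functor $c\colon\Dcal(A)\to\Dcal(X)$ is fully faithful, and $R\Gamma(X,c(G))(\ast)=G$. This is the condensification functor of \cite[\S 5]{And21}. It commutes with scalar extension.

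If $G$ is a finitely generated module, then $c(G)$ is the condensed module attached to the Banach module $G$, by (S3). Passing to filtered colimits, we see that $c(G)$ is static for every module $G$. For a rational subset $U$, the map $A\to\Ocal(U)$ is flat, so $R\Gamma(U,c(G))=c(G\otimes_A\Ocal(U))$ is static too. By Proposition \ref{prop:basic} (5), $c$ is an exact fully faithful functor from $A$-modules to $\QCoh(X)$.

For general $X$, consider the objects $M\in\QCoh(X)$ which are locally of the form $c(G)$. Sending $M$ to the sheaf $U\mapsto H^0(U,M)(\ast)$ takes $c(G)$ to $\widetilde{G}$. This morphism of stacks is locally fully faithful and locally essentially surjective, so it is an equivalence onto Conrad's sheaves. Exactness of the inverse can be checked locally.
\end{proof}

The next lemma is a standard consequence of flattening.

\begin{lemma}\label{lem:univ}
Let $A$ be an affinoid $K$-algebra, and let $F$ be a finitely generated $A\langle T_1,\dots,T_n\rangle$-module which is flat over $A$. Then $F$ is perfect. If $C$ is an affinoid algebra over a complete extension field of $K$ and $A\to C$ is a continuous map of $K$-algebras, then $F\otimes_{A\TT}^{\Lbb}C\TT$ is static.
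\end{lemma}
\begin{proof}
A maximal ideal of $A\TT$ lies over a maximal ideal $\mfrak$ of $A$. We have $F\otimes_{A\TT}^{\Lbb}(A/\mfrak)\TT=F/\mfrak F$, and $(A/\mfrak)\TT$ has global dimension $n$. So $F$ is perfect by \cite[Tag 068V]{SP}, as in \cite[Lemma 4.7]{Mik22}.

The second claim can be checked on a rational covering of $\Spa(A,A^\circ)$, because rational coverings are faithfully flat. By \cite[Theorem 4.1]{BL93}, we may then assume that $A=A_0[1/\pi]$ and $F=F_0[1/\pi]$, where $A_0$ is an admissible $\Ocal_K$-algebra and $F_0$ is a finitely presented $A_0\TT$-module which is flat over $A_0$. Since $A_0\TT$ is coherent, $F_0$ has a resolution $E$ by finite free modules. Let $C_0\subset C$ be a ring of definition containing the image of $A_0$. The complex $E\otimes_{A_0\TT}C_0\TT$ consists of $\pi$-adically complete $\pi$-torsion-free modules. Modulo $\pi$ it computes $F_0/\pi\otimes_{A_0/\pi}^{\Lbb}C_0/\pi$, which is static. By successive approximation, the complex itself is exact in negative degrees. Now invert $\pi$.
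\end{proof}

\begin{theorem}\label{thm:flat}
Let $f\colon Y\to X$ be a morphism of rigid analytic varieties, and let $\Fcal$ be a coherent sheaf on $Y$. The following are equivalent:
\begin{enumerate}
\item The sheaf $\Fcal$ is flat over $X$.
\item The functor $\Fcal\otimes f^*(-)\colon\Dcal(X)\to\Dcal(Y)$ is t-exact.
\item The functor $\qH^0(\Fcal\otimes f^*(-))\colon\QCoh(X)\to\QCoh(Y)$ is exact.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V=\Spa(B,B^\circ)\subset Y$ and $U=\Spa(A,A^\circ)\subset X$ be open affinoids with $f(V)\subset U$, and put $F=\Fcal(V)$. Condition (1) means that $F$ is flat over $A$ for all such pairs.

We assume (1). Choose a surjection $A\langle T_1,\dots,T_n\rangle\to B$. Then $B^\circ$ is the integral closure of the image of $A^\circ\TT$. By (S2), for $M\in\Dcal(X)$ we have
\begin{equation}\label{eq:sections}
R\Gamma(V,\Fcal\otimes f^*M)\simeq F\otimes_{A\TT}(M|_U)\TT.
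\end{equation}
By Lemma \ref{lem:univ} with $C=L_x$, the module $F$ satisfies the hypothesis of Theorem \ref{thm:key}. So \eqref{eq:sections} lies in $\Dcal_{\std}^{\geq0}$ whenever $M\in\Dcal^{\geq0}(X)$. This applies also to all rational subsets of $V$. Hence $\Fcal\otimes f^*(-)$ is left t-exact. It is always right t-exact, so (2) holds.

Clearly (2) implies (3). We assume (3). If $E$ is very flat, then $\Fcal\otimes f^*E\in\QCoh(Y)$. Using very flat resolutions, we get $\Fcal\otimes f^*M\in\QCoh(Y)$ for all $M\in\QCoh(X)$. We apply this to $M=j_!c(G)$, where $j\colon U\to X$ is the inclusion and $G$ is an $A$-module. We find that
$$F\otimes_A^{\Lbb}G=R\Gamma(V,\Fcal\otimes f^*M)(\ast)$$
has no cohomology in negative degrees. So $F$ is flat over $A$.
\end{proof}

The case $\Fcal=\Ocal_Y$ is Theorem \ref{thm:B} (2). It also allows us to define $\QCoh$ on quotient stacks.

\begin{corollary}\label{cor:groupoid}
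Let $X_\bullet$ be the nerve of a groupoid $p_1,p_2\colon X_1\rightrightarrows X_0$ in rigid analytic varieties, with $p_1$ and $p_2$ flat. Then $\varprojlim_{[n]\in\Delta}\Dcal(X_n)$ has a unique t-structure for which the functor to $\Dcal(X_0)$ is t-exact. Its heart is the category of objects $M\in\QCoh(X_0)$ with an isomorphism $p_1^*M\cong p_2^*M$ satisfying the cocycle condition.
\end{corollary}
\begin{proof}
The limit can be computed over the subcategory $\Delta_s\subset\Delta$ of injective maps (\cite[Lemma 6.5.3.7]{HTT}). All face maps are flat, so all transition functors are t-exact by Theorem \ref{thm:flat}. Hence termwise truncation defines a t-structure with heart $\varprojlim_{[n]\in\Delta_s}\QCoh(X_n)$. This limit of ordinary categories is the category in the statement. Uniqueness holds because the functor to $\Dcal(X_0)$ is conservative.
\end{proof}

\begin{theorem}\label{thm:descent}
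Let $f\colon Y\to X$ be a quasi-compact faithfully flat morphism of rigid analytic varieties. Then $f^*$ induces an equivalence from $\QCoh(X)$ to the category of objects of $\QCoh(Y)$ with a descent datum.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:known}, $\Dcal$ is a sheaf for the topology generated by open coverings and faithfully flat maps of affinoids. The preimage of an open affinoid $U\subset X$ is covered by finitely many affinoids, and their disjoint union is faithfully flat over $U$. So $f$ is a covering for this topology, and $\Dcal(X)\simeq\varprojlim\Dcal(Y_n)$ for the \v{C}ech nerve $Y_\bullet$ of $f$. By Theorem \ref{thm:flat}, this equivalence is t-exact for the t-structure of Corollary \ref{cor:groupoid}. We pass to hearts.
\end{proof}

\begin{theorem}\label{thm:bc}
Let $f\colon Y\to X$ be any morphism of rigid analytic varieties, let $g\colon X'\to X$ be flat, and let $f'$, $g'$ be the base changes of $f$, $g$. Then $g^*R^if_*M\cong R^if'_*g'^*M$ for all $M\in\QCoh(Y)$ and all $i$.
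\end{theorem}
\begin{proof}
The functors $g^*$ and $g'^*$ are t-exact, so it is enough to show that $g^*f_*\to f'_*g'^*$ is an equivalence. By Proposition \ref{prop:open} we may assume that $g$ comes from a flat map $A\to A'$ of affinoid algebras. Choose a surjection $A\TT\to A'$ and a finite resolution $F$ of $A'$ by finite projective modules. By \eqref{eq:sections} and \eqref{eq:N}, $g^*$ commutes with limits. By \v{C}ech descent we may therefore assume that $Y=\Spa(C,C^\circ)$. By Lemma \ref{lem:univ}, $F\otimes_{A\TT}C\TT$ is a resolution of $A'\mathbin{\widehat{\otimes}}_AC$. So both sides send $M$ to $F\otimes_{A\TT}M\TT$, where $M\TT$ is the same over $A$ and over $C$ by \eqref{eq:disc}.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\section{Very flatness of flat maps of affinoid algebras}
Let $A$ be an affinoid $K$-algebra and $X=\Spa(A,A^\circ)$. For $C\in\Dcal(X)$ we write $C^\vee=R\intHom_A(C,A)$. By Proposition \ref{prop:open} (2) and \eqref{eq:disc}, we have $G_U^\vee=\Ocal(U)\TT$ for a rational subset $U$, where $T$ is a single variable.

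\begin{lemma}\label{lem:banach}
For $E\in\Ecal$, the object $E^\vee$ is a Banach $A$-module. It has a finite filtration by closed submodules whose graded pieces are of the form $\Ocal(U)\TT$ with $U$ rational.
\end{lemma}
\begin{proof}
The object $E^\vee$ is a finite iterated extension of Banach modules $\Ocal(U)\TT$, so it is static. A condensed abelian group $Q$ is quasi-separated if and only if $0\to Q$ is quasi-compact. This property is stable under extensions, so $E^\vee$ is quasi-separated.

By Lemma \ref{lem:embed} (2), $E^\vee$ is represented by a complex of Banach modules $Q^\bullet$ in degrees $\leq0$. Hence it is the condensed cokernel of $d\colon Q^{-1}\to Q^0$. Take a sequence in the image of $d$ which converges in $Q^0$. It defines a map $\Nbb\cup\{\infty\}\to E^\vee$. The preimage of $0$ is closed and contains $\Nbb$, so it contains $\infty$. Thus $d$ has closed image, and $E^\vee$ is a Banach module by (S3).

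The same applies to each step of a filtration of $E$ with graded pieces $G_U$. Dualizing this filtration gives short exact sequences of Banach modules, which are strict by the open mapping theorem.
\end{proof}

The following contains Theorem \ref{thm:C} as the case $F=B$.

\begin{theorem}
Let $A\to B$ be a map of affinoid $K$-algebras, and let $F$ be a finitely generated $B$-module. Then $F$ is flat over $A$ if and only if it is a direct summand of a Banach $A$-module with a filtration as in Lemma \ref{lem:banach}.
\end{theorem}
\begin{proof}
The modules $\Ocal(U)\TT$ are flat over $A$, and flatness is stable under extensions and direct summands. This proves one direction.

Conversely, let $F$ be flat over $A$. Choose a surjection $A\langle T_1,\dots,T_n\rangle\to B$. By Lemma \ref{lem:univ}, $F$ has a finite resolution by finite projective $A\langle T_1,\dots,T_n\rangle$-modules. So $N=N(F)$ is a bounded complex of compact projective modules in degrees $\geq0$, and $N^\vee=F$ by \eqref{eq:N}. By Lemma \ref{lem:univ} and Theorem \ref{thm:key}, we have $N\in\Dcal^{\leq0}(X)$.

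Since $N$ is compact, Proposition \ref{prop:approx} shows that $N$ is a retract of an object $C$ with a fibre sequence $E\to C\to W$, where $E\in\Ecal$ and $W\in\Dcal_{\std}^{\leq-1}$. We have $\Hom(N,W)=0$, so $N\to C$ lifts to $E$. Hence $N$ is a retract of $E$, and $F$ is a direct summand of $E^\vee$. We conclude by Lemma \ref{lem:banach}.
\end{proof}

\end{document}
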